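\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\bZ{\mathbb{Z}}
\newcommand\fR{\mathbf{R}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cM{\mathcal{M}}
\newcommand\cS{\mathcal{S}}

\begin{document}

\title[The $L_p$-Lipschitz theorem by finite differences]
{A short proof of the $L_p$-Lipschitz theorem for parabolic equations
with time measurable pseudo-differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of I.~Kim's theorem on the Cauchy problem
\begin{equation}\label{main eqn}
\frac{\partial u}{\partial t}=\psi(t,i\nabla)u+f
\quad\text{in }(0,T)\times\fR^d,\qquad u(0,\cdot)=0,
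\end{equation}
where $\psi(t,\xi)$ is an elliptic symbol of order $\gamma>0$ which is
measurable in $t$ and has $\lfloor d/2\rfloor+1$ derivatives in $\xi\neq0$.
The theorem says that for $m>0$, $p\in(1,\infty]$, and
$f\in L_p((0,T);\Lambda_m)$, there is exactly one solution in
$L_p((0,T);\Lambda_{\gamma+m})$, and that
$$
\|u\|_{L_p((0,T);\Lambda_{\gamma+m})}\leq N\|f\|_{L_p((0,T);\Lambda_m)}.
$$
We work directly with the finite differences which define the Lipschitz
spaces $\Lambda_m$ and use no Littlewood--Paley theory. The only results
quoted from harmonic analysis are the Hausdorff--Young inequality and the
Hardy--Littlewood maximal inequality on the line.
\end{abstract}

\maketitle

\section{Introduction}

A parabolic equation of order $\gamma$ gains $\gamma$ spatial derivatives in
the H\"older scale even if its coefficients are only measurable in time. For
second-order equations, Krylov \cite{Kr02} proved this in
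$L_p(\fR;C^{2+\alpha})$ by the Calder\'on--Zygmund theorem. In \cite{Kr03} he
gave another proof, in which the H\"older seminorm of $D^2u(t,\cdot)$ is
bounded at each time by a maximal function.

Kim \cite[Theorem 2.7]{Kim} obtained the corresponding result for
pseudo-differential operators of any positive order and for all Lipschitz
spaces. His proof starts from $L_1$-bounds for the fundamental solution, found
by estimating fractional derivatives of its Fourier transform. The case
$p=\infty$ is then treated with the Littlewood--Paley characterization of
$\Lambda_m$. A Calder\'on--Zygmund decomposition and interpolation give
$p<\infty$, and for uniqueness he appeals to an earlier $L_q(L_p)$-theory.

The simplest earlier proof known to us, and the closest to ours, is due to
Choi \cite{Choi}; see also \cite{CR} for an application. Choi replaces the
Calder\'on--Zygmund step by a maximal function bound of Krylov's type and
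proves uniqueness by Gr\"onwall's inequality. He also treats weights, variable
smoothness, initial data, and strong solutions, which we do not discuss. His
argument rests on two quoted results: the Littlewood--Paley characterization
of Lipschitz spaces, and estimates from \cite{CK,CKL} for the fundamental
solution and for its dyadic pieces.

Our purpose is to prove Kim's theorem without either of these. The theorem and
the maximal function bound are not new. What we contribute is a shorter way to
them, which consists of two observations on the fundamental solution $P$.
First, $P$ and its derivatives can be bounded in $L_1$ by one application of
the H\"older and Hausdorff--Young inequalities. If the exponent is chosen
properly, the singularity of the symbol at $\xi=0$ needs no separate
treatment, however small $\gamma$ is. Second, these bounds already give the
full gain of $\gamma$ derivatives, because differences can be shared between
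the two factors of a convolution:
\begin{equation}\label{split}
D_h^{l+k}(P\ast f)=(D_h^lP)\ast(D_h^kf).
\end{equation}
The second factor on the right is of size $|h|^m$, and for $l>\gamma$ the
$L_1$-norm of the first has time integral of size $|h|^\gamma$.

The individual devices are classical. Lemma \ref{l1} is a criterion of
Bernstein--Sz\'asz type; see the survey \cite{LST}. Identity \eqref{split} is
a familiar reason why Besov smoothness adds under convolution; see \cite{KS}
and the work of Burenkov cited there for such inequalities. Lemma
\ref{marchaud} is a case of Marchaud's inequality \cite{Ma}. We take the use
of the maximal function from \cite{Kr03,Choi}, the uniqueness argument from
\cite{Choi}, and the verification of Duhamel's formula from
\cite[Lemma 5.3]{Kim}. All of these steps are proved below.

Section 2 contains the statements. The kernel is estimated in Section 3 and
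the solution operator in Section 4. Section 5 completes the proofs.

Our notation is the following.
\begin{itemize}
\item $\bZ_+=\{0,1,2,\dots\}$. Functions are complex-valued,
$L_q=L_q(\fR^d)$, and $\cS$ is the Schwartz space on $\fR^d$. We often write
$u(t)$ for $u(t,\cdot)$, and $\ast$ is convolution in $x$.
\item $\partial_j$ is the $j$-th partial derivative and
$D^\alpha=\partial_1^{\alpha_1}\cdots\partial_d^{\alpha_d}$. For $h\in\fR^d$
we put $D_hg(x)=g(x+h)-g(x)$, and $D_h^n$ is the $n$-th power of $D_h$.
\item $\hat g(\xi)=\cF[g](\xi)=\int_{\fR^d}e^{-ix\cdot\xi}g(x)\,dx$, and
$\cF^{-1}$ is the inverse transform.
\item $N(a,b,\dots)$ is a constant determined by $a,b,\dots$, not necessarily
the same at each occurrence.
\end{itemize}

\section{Main results}

Fix $\gamma,\nu,T\in(0,\infty)$ and put $d_0:=\lfloor d/2\rfloor+1$.
Throughout, $\psi$ is a measurable function on $[0,T]\times\fR^d$ such that,
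for all $t$ and all $\xi\neq0$,
\begin{equation}\label{sym}
\Re[\psi(t,\xi)]\leq-\nu|\xi|^\gamma,\qquad
|D_\xi^\alpha\psi(t,\xi)|\leq\nu^{-1}|\xi|^{\gamma-|\alpha|}
\quad(|\alpha|\leq d_0).
\end{equation}
For $\eta\in\cS$ we set
$$
\psi(t,i\nabla)\eta:=\cF^{-1}[\psi(t,\xi)\hat\eta(\xi)],\qquad
\psi^\ast(t,i\nabla)\eta:=\cF^{-1}[\psi(t,-\xi)\hat\eta(\xi)].
$$
The value $\psi(t,0)$ does not affect these operators. We take it to be $0$,
so that $\psi(t,\cdot)$ is continuous on $\fR^d$.

\begin{defn}[Function spaces]
For $m>0$, the Lipschitz space $\Lambda_m$ consists of the continuous
functions $g$ on $\fR^d$ for which
$$
\|g\|_{\Lambda_m}:=\|g\|_{L_\infty}+\|g\|_{\dot\Lambda_m}<\infty,
\quad\text{where}\quad
\|g\|_{\dot\Lambda_m}:=\sup_{h\neq0}
\frac{\|D_h^{\lfloor m\rfloor+1}g\|_{L_\infty}}{|h|^m}.
$$
For $n\in\bZ_+$ and $\alpha\in(0,1)$, the H\"older space $C^{n+\alpha}$
consists of the functions $g$ with bounded continuous derivatives up to order
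$n$ for which
$$
\|g\|_{C^{n+\alpha}}:=\|g\|_{L_\infty}
+\sum_{|\beta|=n}\|D^\beta g\|_{\dot\Lambda_\alpha}<\infty.
$$
If $X$ is one of these spaces or $L_\infty$, then $L_p((0,T);X)$ is the space
of measurable functions $f$ on $(0,T)\times\fR^d$ such that $f(t)\in X$ for
a.e.\ $t$ and $t\mapsto\|f(t)\|_X$ is in $L_p(0,T)$. The norm of $f$ is the
$L_p(0,T)$-norm of this function.
\end{defn}

\begin{defn}[Solution]\label{sol}
Let $u,f\in L_1((0,T);L_\infty)$. We call $u$ a (weak) solution of
\eqref{main eqn} if
\begin{equation}\label{weak}
\int_0^T\!\!\int_{\fR^d}u\,\bigl(-\phi_t-\psi^\ast(t,i\nabla)\phi\bigr)\,dx\,dt
=\int_0^T\!\!\int_{\fR^d}f\phi\,dx\,dt
\end{equation}
for every $\phi\in C_c^\infty((0,T)\times\fR^d)$, and
\begin{equation}\label{initial}
\operatorname*{ess\,lim}_{t\downarrow0}\int_{\fR^d}u(t,x)\eta(x)\,dx=0
\qquad\text{for every }\eta\in C_c^\infty(\fR^d).
\end{equation}
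\end{defn}

\begin{remark}
The integrals in \eqref{weak} converge by Corollary \ref{test}.
In \cite[Definition 2.2]{Kim} only \eqref{weak} is written out. The condition
$u(0,\cdot)=0$ has to be given a meaning as well, since constants satisfy
\eqref{weak} with $f=0$, and \eqref{initial} does this in the sense of
distributions. We prove uniqueness under this weak requirement. The solution
that we construct meets the usual stronger ones:
$\|u(t)\|_{L_\infty}\to0$ as $t\downarrow0$, and \eqref{weak} holds for all
$\phi\in C_c^\infty([0,T)\times\fR^d)$.
\end{remark}

We can now state Kim's theorem.

\begin{thm}\label{main thm}
Let $m\in(0,\infty)$, $p\in(1,\infty]$, and $f\in L_p((0,T);\Lambda_m)$. Then
\eqref{main eqn} has exactly one solution $u$ in
$L_p((0,T);\Lambda_{\gamma+m})$, and
\begin{equation}\label{main est}
\|u\|_{L_p((0,T);\Lambda_{\gamma+m})}
\leq N(d,p,\gamma,\nu,m)\,(1+T)\,\|f\|_{L_p((0,T);\Lambda_m)}.
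\end{equation}
\end{thm}

The H\"older version (cf.\ \cite[Theorem 2.11]{Kim}) is a special case, in
which we let the constant depend on $n$ too.

\begin{thm}\label{main thm 2}
Let $p\in(1,\infty]$, $n\in\bZ_+$, $\alpha\in(0,1)$, and
$\gamma+\alpha\notin\bZ_+$. If $f\in L_p((0,T);C^{n+\alpha})$, then
\eqref{main eqn} has exactly one solution $u$ in
$L_p((0,T);C^{\gamma+n+\alpha})$, and
$$
\|u\|_{L_p((0,T);C^{\gamma+n+\alpha})}
\leq N(d,p,\gamma,\nu,n,\alpha,T)\,\|f\|_{L_p((0,T);C^{n+\alpha})}.
$$
\end{thm}

Both theorems are proved in Section \ref{proofs}.

\section{Preliminaries}

For a locally integrable function $F$ on $\fR$, let
$$
\cM F(t):=\sup_{r>0}\frac1r\int_{t-r}^t|F(s)|\,ds.
$$
We use the Hausdorff--Young and Hardy--Littlewood inequalities
\cite[Proposition 2.2.16 and Theorem 2.1.6]{Gr1} in the form
\begin{align}
\|\cF^{-1}[a]\|_{L_{q'}}&\leq N(d,q)\|a\|_{L_q}
&&(1<q\leq2,\ 1/q+1/q'=1),\label{HY}\\
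\|\cM F\|_{L_p(\fR)}&\leq N(p)\|F\|_{L_p(\fR)}
&&(1<p\leq\infty).\label{HL}
\end{align}

All our $L_1$-bounds come from the next lemma. Put
$$
\rho(\xi):=
\begin{cases}
1+|\xi|^{\gamma-d_0}&\text{if }0<|\xi|\leq1,\\
|\xi|^{-d-1}&\text{if }|\xi|>1.
\end{cases}
$$

\begin{lemma}\label{l1}
Let $a$ be a continuous function on $\fR^d$ such that
$|\partial_j^ka(\xi)|\leq A\rho(\xi)$ for $\xi\neq0$, $1\leq j\leq d$, and
$0\leq k\leq d_0$. Then $\|\cF^{-1}[a]\|_{L_1}\leq N(d,\gamma)A$.
\end{lemma}

\begin{proof}
Since $1\leq d/d_0<2$, any $q$ slightly larger than $d/d_0$ satisfies
$$
1<q\leq2,\qquad (d_0-\gamma)q<d<d_0q.
$$
Fix such a $q$ and let $w(x):=1+\sum_j|x^j|^{d_0}$. Then $\rho\in L_1\cap L_q$
and $1/w\in L_q$. Integration by parts along lines parallel to the $j$-th axis
gives
$$
(-ix^j)^{d_0}\cF^{-1}[a]=\cF^{-1}[\partial_j^{d_0}a].
$$
The origin produces no boundary term: if $d\geq2$, almost every line misses
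it, and if $d=1$, then $d_0=1$ and $a$ is continuous. By H\"older's inequality
and \eqref{HY},
\[
\|\cF^{-1}[a]\|_{L_1}\leq\|1/w\|_{L_q}\|w\cF^{-1}[a]\|_{L_{q'}}
\leq N\Bigl(\|a\|_{L_q}+\sum_j\|\partial_j^{d_0}a\|_{L_q}\Bigr)\leq NA.
\qedhere
\]
\end{proof}

\begin{remark}
The customary choice $q=2$ is admissible only if $\gamma>d_0-d/2$. Lowering
$q$ is what replaces the fractional derivatives of \cite[Lemma 3.5]{Kim}.
\end{remark}

\begin{corollary}\label{test}
For $\eta\in\cS$, let
$|\eta|_\ast:=\max_{|\alpha|\leq d_0}\sup_\xi
(1+|\xi|)^{\gamma+d+1}|D^\alpha\hat\eta(\xi)|$. Then for all $t\in[0,T]$,
$$
\|\psi(t,i\nabla)\eta\|_{L_1}+\|\psi^\ast(t,i\nabla)\eta\|_{L_1}
\leq N(d,\gamma,\nu)|\eta|_\ast.
$$
\end{corollary}

\begin{proof}
By \eqref{sym} and Leibniz's rule, Lemma \ref{l1} applies to
$a=\psi(t,\pm\xi)\hat\eta(\xi)$ with $A=N|\eta|_\ast$.
\end{proof}

For $0\leq s<t\leq T$, the fundamental solution is
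$$
P_{s,t}(x):=\cF^{-1}\Bigl[\exp\Bigl(\int_s^t\psi(r,\xi)\,dr\Bigr)\Bigr](x).
$$
By \eqref{sym}, it is continuous in $(s,t,x)$ and smooth in $x$.

\begin{corollary}\label{kernel}
We have $\|P_{s,t}\|_{L_1}\leq N(d,\gamma,\nu)$, and for every integer
$l\geq1$ and $h\in\fR^d$,
\begin{equation}\label{diff P}
\|D_h^lP_{s,t}\|_{L_1}\leq N(d,\gamma,\nu,l)
\min\Bigl\{1,\frac{|h|^\gamma}{t-s}\Bigr\}^{l/\gamma}.
\end{equation}
\end{corollary}

\begin{proof}
Let $\lambda:=(t-s)^{-1/\gamma}$ and
$\Psi(\xi):=\int_s^t\psi(r,\lambda\xi)\,dr$, so that
$$
P_{s,t}(x)=\lambda^d\cF^{-1}[e^\Psi](\lambda x).
$$
Since $(t-s)\lambda^\gamma=1$, the function $\Psi$ satisfies \eqref{sym} with
the same $\nu$. For $1\leq k\leq d_0$, the chain rule writes
$\partial_j^ke^\Psi$ as a sum of products
$e^\Psi\,\partial_j^{k_1}\Psi\cdots\partial_j^{k_n}\Psi$, where
$k_1,\dots,k_n\geq1$ have sum $k$. Hence
$$
|e^{\Psi(\xi)}|\leq e^{-\nu|\xi|^\gamma},\qquad
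|\partial_j^ke^{\Psi(\xi)}|\leq
N\sum_{n=1}^k|\xi|^{n\gamma-k}e^{-\nu|\xi|^\gamma}.
$$
These bounds are at most $N\rho$ in the unit ball and decay faster than any
power at infinity. So Lemma \ref{l1} applies to $a=(i\xi)^\beta e^\Psi$ for
every multi-index $\beta$, and yields
$$
\|D^\beta P_{s,t}\|_{L_1}\leq N(d,\gamma,\nu,\beta)\lambda^{|\beta|}.
$$
The case $\beta=0$ is the first assertion. For smooth $g$ we have
$\|D_hg\|_{L_1}\leq2\|g\|_{L_1}$ and
$\|D_hg\|_{L_1}\leq\|h\cdot\nabla g\|_{L_1}$. Using each of these $l$ times,
we bound $\|D_h^lP_{s,t}\|_{L_1}$ both by $N$ and by $N(\lambda|h|)^l$. This
is \eqref{diff P}.
\end{proof}

\section{Pointwise $\Lambda_{\gamma+m}$-estimate}

For $f\in L_1((0,T);\Lambda_m)$, define
$$
\cG f(t,x):=\int_0^t\bigl(P_{s,t}\ast f(s)\bigr)(x)\,ds.
$$
By Corollary \ref{kernel}, Fubini's theorem, and dominated convergence,
$\cG f$ is measurable in $(t,x)$ and continuous in $x$, and
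\begin{equation}\label{sup}
\|\cG f(t)\|_{L_\infty}\leq N(d,\gamma,\nu)\int_0^t\|f(s)\|_{L_\infty}\,ds.
\end{equation}
The Lipschitz norms of $f(t)$ and $\cG f(t)$ are measurable in $t$, because
the suprema in them can be restricted to countable dense sets of $x$ and $h$.

We will apply one more difference to $\cG f(t)$ than the definition of
$\Lambda_{\gamma+m}$ calls for. The following lemma removes it.

\begin{lemma}\label{marchaud}
Let $\sigma>0$ and $n=\lfloor\sigma\rfloor+1$. If $g$ is bounded and
continuous and $\|D_h^{n+1}g\|_{L_\infty}\leq A|h|^\sigma$ for all $h$, then
$\|g\|_{\dot\Lambda_\sigma}\leq N(\sigma)A$.
\end{lemma}

\begin{proof}
Since $D_{2h}=D_h(2+D_h)$, we have
$$
D_{2h}^n=2^nD_h^n+\sum_{j=1}^n\binom nj2^{n-j}D_h^{n+j}.
$$
Here $\|D_h^{n+j}g\|_{L_\infty}\leq2^{j-1}A|h|^\sigma$, and therefore
$$
2^n\|D_h^ng\|_{L_\infty}\leq\|D_{2h}^ng\|_{L_\infty}+4^nA|h|^\sigma.
$$
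For $\varepsilon>0$, the number
$S_\varepsilon:=\sup_{|h|\geq\varepsilon}|h|^{-\sigma}\|D_h^ng\|_{L_\infty}$
is finite since $g$ is bounded, and it satisfies
$2^nS_\varepsilon\leq2^\sigma S_\varepsilon+4^nA$. As $n>\sigma$, we get
$S_\varepsilon\leq4^nA/(2^n-2^\sigma)$. Now let $\varepsilon\downarrow0$.
\end{proof}

\begin{thm}\label{pointwise}
Let $m>0$, $f\in L_1((0,T);\Lambda_m)$, and
$F(s):=1_{(0,T)}(s)\|f(s)\|_{\Lambda_m}$. Then for every $t\in(0,T)$,
$$
\|\cG f(t)\|_{\Lambda_{\gamma+m}}\leq N(d,\gamma,\nu,m)\,(1+T)\,\cM F(t).
$$
\end{thm}

\begin{proof}
By \eqref{sup}, $\|\cG f(t)\|_{L_\infty}\leq NT\cM F(t)$. To estimate the
seminorm, put
$$
n:=\lfloor\gamma+m\rfloor+1,\qquad k:=\lfloor m\rfloor+1,\qquad l:=n+1-k.
$$
Since $n>\gamma+m$ and $k\leq m+1$, we have $\theta:=l/\gamma>1$. Fix $h\neq0$
and let $\tau:=|h|^\gamma$. Identity \eqref{split} holds because $D_h$ may be
applied to either factor of a convolution. Together with \eqref{diff P} and
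the definition of $\Lambda_m$, it gives
\begin{align*}
\|D_h^{n+1}\cG f(t)\|_{L_\infty}
&\leq\int_0^t\|D_h^lP_{s,t}\|_{L_1}\|D_h^kf(s)\|_{L_\infty}\,ds\\
&\leq N|h|^m\int_0^t\min\Bigl\{1,\frac{\tau}{t-s}\Bigr\}^\theta F(s)\,ds.
\end{align*}
The factor in front of $F(s)$ equals
$\theta\tau^\theta\int_\tau^\infty1_{\{r>t-s\}}\,r^{-\theta-1}\,dr$. By
Fubini's theorem, the last integral is thus
$$
\theta\tau^\theta\int_\tau^\infty
\Bigl(\frac1r\int_{t-r}^tF(s)\,ds\Bigr)\frac{dr}{r^\theta}
\leq\frac{\theta}{\theta-1}\,\tau\,\cM F(t).
$$
Hence $\|D_h^{n+1}\cG f(t)\|_{L_\infty}\leq N|h|^{\gamma+m}\cM F(t)$, and
Lemma \ref{marchaud} with $\sigma=\gamma+m$ finishes the proof.
\end{proof}

\section{Proof of main theorems}\label{proofs}

\begin{proof}[\bf Proof of Theorem \ref{main thm}]\mbox{}

\smallskip
{\bf Part I.} (Uniqueness)
\smallskip

Let $u\in L_1((0,T);L_\infty)$ be a solution with $f=0$. We show that $u=0$.
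Fix $\eta\in C_c^\infty(\fR^d)$ and $x\in\fR^d$, and use \eqref{weak} with
$\phi(t,y)=\zeta(t)\eta(x-y)$, where $\zeta\in C_c^\infty((0,T))$. Since
$$
\psi^\ast(t,i\nabla)[\eta(x-\cdot)](y)=[\psi(t,i\nabla)\eta](x-y),
$$
the function $t\mapsto(\eta\ast u(t))(x)$ has the weak derivative
$([\psi(t,i\nabla)\eta]\ast u(t))(x)$, which is integrable on $(0,T)$ by
Corollary \ref{test}. So \eqref{initial} implies that for a.e.\ $t$,
\begin{equation}\label{integrated}
(\eta\ast u(t))(x)
=\int_0^t\bigl([\psi(s,i\nabla)\eta]\ast u(s)\bigr)(x)\,ds.
\end{equation}
Both sides are continuous in $x$, so the exceptional set of $t$ can be chosen
independently of $x$. By Corollary \ref{test} and the density of $C_c^\infty$
in $\cS$, \eqref{integrated} extends to each $\eta\in\cS$.

Now let $\hat\eta\in C_c^\infty(\fR^d)$, and choose $\chi\in\cS$ with
$\hat\chi=1$ on the support of $\hat\eta$. Then
$\psi(s,i\nabla)\eta=[\psi(s,i\nabla)\chi]\ast\eta$. Therefore
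\eqref{integrated} and Corollary \ref{test} give
$$
\|\eta\ast u(t)\|_{L_\infty}
\leq N|\chi|_\ast\int_0^t\|\eta\ast u(s)\|_{L_\infty}\,ds
\qquad\text{for a.e. }t,
$$
and $\eta\ast u(t)=0$ for a.e.\ $t$ by Gr\"onwall's inequality. Take such an
$\eta$ with $\hat\eta(0)=1$, and apply this conclusion to the approximate
identity $j^d\eta(j\,\cdot)$, $j=1,2,\dots$. Letting $j\to\infty$, we obtain
$u=0$ a.e.

\smallskip
{\bf Part II.} (Existence)
\smallskip

Let $u:=\cG f$, which is defined because $L_p(0,T)\subset L_1(0,T)$. By
\eqref{sup}, $u$ is bounded and $\|u(t)\|_{L_\infty}\to0$ as $t\downarrow0$,
so \eqref{initial} holds. Given $\phi\in C_c^\infty([0,T)\times\fR^d)$, put
$$
g:=-\phi_t-\psi^\ast(t,i\nabla)\phi,\qquad
v(s,y):=\int_s^T\!\!\int_{\fR^d}P_{s,t}(x-y)g(t,x)\,dx\,dt.
$$
The norms $\|g(t)\|_{L_1}$ and $\|P_{s,t}\|_{L_1}$ are bounded uniformly in
$s$ and $t$ by Corollaries \ref{test} and \ref{kernel}. This shows that
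$v(s)\in L_1$ and justifies the two uses of Fubini's theorem that follow.
First, taking the Fourier transform in $y$,
\begin{align*}
\hat v(s,\xi)
&=\int_s^Te^{\int_s^t\psi(r,-\xi)dr}
\bigl(-\hat\phi_t(t,\xi)-\psi(t,-\xi)\hat\phi(t,\xi)\bigr)\,dt\\
&=-\int_s^T\frac{\partial}{\partial t}
\Bigl[e^{\int_s^t\psi(r,-\xi)dr}\hat\phi(t,\xi)\Bigr]dt
=\hat\phi(s,\xi),
\end{align*}
since the expression in brackets is Lipschitz in $t$ and vanishes near $T$.
Thus $v(s)=\phi(s)$. Second,
$$
\int_0^T\!\!\int_{\fR^d}ug\,dx\,dt
=\int_0^T\!\!\int_{\fR^d}fv\,dy\,ds
=\int_0^T\!\!\int_{\fR^d}f\phi\,dy\,ds,
$$
which is \eqref{weak}.

\smallskip
{\bf Part III.} (The estimate)
\smallskip

Take $L_p(0,T)$-norms in Theorem \ref{pointwise} and apply \eqref{HL}. This
shows that $u=\cG f$ belongs to $L_p((0,T);\Lambda_{\gamma+m})$ and satisfies
\eqref{main est}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main thm 2}]
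For non-integer $\sigma>0$, it is classical that $\Lambda_\sigma=C^\sigma$,
with norms equivalent up to constants depending only on $d$ and $\sigma$ (see
\cite[Section 6.3]{Gr2} or \cite[Proposition 2.1]{CR}). Neither $n+\alpha$ nor
$\gamma+n+\alpha$ is an integer, so the assertion is Theorem \ref{main thm}
with $m=n+\alpha$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Choi}
J.-H. Choi, \emph{A regularity theory for evolution equations with
time-measurable pseudo-differential operators in weighted mixed-norm
Sobolev-Lipschitz spaces}, arXiv:2402.03609.

\bibitem{CK}
J.-H. Choi and I. Kim, \emph{A weighted $L_p$-regularity theory for parabolic
partial differential equations with time-measurable pseudo-differential
operators}, J. Pseudo-Differ. Oper. Appl. \textbf{14} (2023), Paper No.~55.

\bibitem{CKL}
J.-H. Choi, I. Kim, and J. B. Lee, \emph{A regularity theory for an initial
value problem with a time-measurable pseudo-differential operator in a
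weighted $L_p$-space}, arXiv:2302.07507.

\bibitem{CR}
J.-H. Choi and J. Ryu, \emph{A regularity theory for second-order parabolic
partial differential equations in weighted mixed norm Sobolev-Zygmund spaces},
arXiv:2512.24020.

\bibitem{Gr1}
L. Grafakos, \emph{Classical Fourier Analysis}, 2nd ed., Springer, 2008.

\bibitem{Gr2}
L. Grafakos, \emph{Modern Fourier Analysis}, 2nd ed., Springer, 2009.

\bibitem{Kim}
I. Kim, \emph{An $L_p$-Lipschitz theory for parabolic equations with time
measurable pseudo-differential operators}, Commun. Pure Appl. Anal.
\textbf{17} (2018), 2751--2771. Numbering refers to arXiv:1707.04694.

\bibitem{Kr02}
N. V. Krylov, \emph{The Calder\'on-Zygmund theorem and parabolic equations in
$L_p(\mathbb{R},C^{2+\alpha})$-spaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci.
(5) \textbf{1} (2002), 799--820.

\bibitem{Kr03}
N. V. Krylov, \emph{Parabolic equations in $L_p$-spaces with mixed norms},
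St. Petersburg Math. J. \textbf{14} (2003), 603--614.

\bibitem{KS}
F. K\"uhn and R. L. Schilling, \emph{Convolution inequalities for Besov and
Triebel--Lizorkin spaces, and applications to convolution semigroups},
arXiv:2101.03886.

\bibitem{LST}
E. Liflyand, S. Samko, and R. Trigub, \emph{The Wiener algebra of absolutely
convergent Fourier integrals: an overview}, Anal. Math. Phys. \textbf{2}
(2012), 1--68.

\bibitem{Ma}
A. Marchaud, \emph{Sur les d\'eriv\'ees et sur les diff\'erences des fonctions
de variables r\'eelles}, J. Math. Pures Appl. (9) \textbf{6} (1927), 337--425.

\end{thebibliography}

\end{document}
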